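\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}[defi]{Remark}
\newtheorem{exam}[defi]{Example}
\newtheorem{assu}[defi]{Assumption}
\theoremstyle{plain}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\Tt}{\vartheta}
\newcommand{\ee}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\pa}{\partial}
\newcommand{\G}{\nabla}
\newcommand{\Dirac}{\boldsymbol{\delta}}
\newcommand{\h}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\N}[1]{\|#1\|}

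\title{Global well-posedness of a Stokes-transport system in evolving vessels with local and instantaneous thermal feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the thermoregulation model of Hacker and Neuss-Radu, in which blood flow and heat transport take place in and around a vessel whose radius responds to the tissue temperature. Global well-posedness is known if this temperature is first averaged over the whole tissue and over a time window. We remove the averaging in time and, for bounded temperature data, also the averaging along the vessel. For such data, we prove global existence and uniqueness for every averaging measure in time and axial position, including the Dirac mass, and continuous dependence on this measure. The main step is a global bound for the slope of the vessel wall. A counterexample shows that the theorem fails if the temperature is sampled only on the wall.
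\end{abstract}

\textbf{Keywords.} Stokes equations, heat transport, free boundary problem, nonlocal-to-local limit, Lipschitz domains\par\medskip
\textbf{MSC2020 subject classification.} 35R35, 35K57, 76D07, 80A19, 92C30

\section{Introduction}

When skin is heated locally, the nearby blood vessels produce nitric oxide (NO) and dilate. This changes the blood flow, and with it the temperature. Hacker and Neuss-Radu \cite{HN} describe this feedback by a quasi-stationary Stokes system in a tube, advection-diffusion equations in the tube and the tissue, and an ordinary differential equation (ODE) for the NO concentration $c$. With $z$ the position along the vessel, the radius of the tube is $R=H(c)$, where
\begin{equation}\label{eq:intro}
\pa_tc(t,z)=-k\,c(t,z)+G\big(z,\mathcal T(\Tt_s)\big)
\end{equation}
and $\Tt_s$ is the tissue temperature. They prove that there is a unique global weak solution \cite[Theorem 3.1]{HN} when $\mathcal T(\Tt_s)$ is the mean of $\Tt_s$ over the entire tissue, convolved in time with a continuous kernel. All parts of the vessel then receive the same signal. The $z$-derivatives of $R$ are therefore bounded in terms of the data, whatever the temperature does, and the analysis in \cite{HN} is built on this fact. On the other hand, such a signal does not tell the vessel where the tissue is warm.

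In this paper, $\mathcal T(\Tt_s)(t,z)$ may be the mean temperature of the single cross-section at $z$, at the present time $t$. More generally, it may be the convolution of this quantity with any probability measure $\nu$ of delays and axial shifts. Theorem \ref{theo:main} gives global existence and uniqueness, without smallness or compatibility conditions, in two cases:
\begin{itemize}
\item for every $\nu$, if the initial and inflow temperatures are bounded;
\item for the square integrable data of \cite{HN}, if $\nu$ is the product of an arbitrary measure in time and a Lipschitz density in $z$.
\end{itemize}
The second case contains \cite[Theorem 3.1]{HN}. In the first case the estimates are uniform in $\nu$, and solutions of the averaged models converge to the solution of the local model as $\nu$ concentrates at the origin. Proposition \ref{prop:wall} shows that the cross-sectional mean in our theorem cannot be replaced by the mean over the wall.

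For the local law, $\pa_zR$ is driven by the temperature gradient. Energy estimates control it only in $L^2$, whereas the uniform ellipticity of the transformed equations requires a bound in $L^\infty$. We obtain this bound from a one-dimensional balance law for the mean temperature: the time integral of the axial heat flux, weighted with the sensitivity of $G$, has bounded variation in $z$. For uniqueness, the temperature difference has to be controlled on the boundary of each single cross-section. The energy norm misses this by the square root of a logarithm, and such a loss can be afforded.

We know of no well-posedness result for this model other than \cite{HN}, from which we take the weak formulation and the saddle point treatment of the Stokes system. Related couplings of transport and geometry are studied in \cite{GP,EH} for spherical inclusions, whose shape cannot become rough. Several of our tools come from other settings. Integrating a flux in time to gain a space derivative is the device of Kazhikhov and Shelukhin \cite{KS} for viscous gases in one dimension. The estimate at the Dirichlet boundary uses translations as in Savar\'e \cite{Sa}. Solenoidal extensions of a wall velocity are familiar from fluid-structure interaction, see \cite{LR}. The uniqueness proof combines an inequality of Brezis--Gallou\"et type \cite{BG}, the argument of Yudovich \cite{Yu}, and test functions of the kind used for equations with quadratic gradient growth \cite{LSU}.

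Section \ref{sec:model} contains the model, its weak formulation and the assumptions. In Section \ref{sec:result} we state the main theorem, treat the subproblems, derive the global estimates, and prove existence and uniqueness. The counterexample closes that section.

\paragraph{Notation}
We write $x=(z,\bar x)\in\R\times\R^2$ with $\bar x=(x_2,x_3)$, and $r=|\bar x|$, $e_r=(0,\bar x/r)$, $\TT=\R/2L\mathbb Z$. Further, $f^+=\max\{f,0\}$, $f^-=\min\{f,0\}$, and $\G v=(Dv)^T$ for vector fields. The symmetric parts of $\G v$ and $F^{-T}\G v$ are $e(v)$ and $e_F(v)$. A hat marks a function on the evolving domain. The space $H^1_\Gamma$ consists of the $H^1$-functions vanishing on $\Gamma$, and $L^p_tX=L^p(0,t;X)$. Partial derivatives of $G=G(z,y)$ and $\rho=\rho(R,r)$ are written as subscripts. The Dirac mass at $a$ is $\Dirac_a$, while $\delta f=f-\wt f$ is the difference of two corresponding quantities. Probability measures converge weakly if the integrals of all bounded continuous functions converge.

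\section{Mathematical model}\label{sec:model}

Except for the operator $\mathcal T$ in Section \ref{subsec:ode}, the equations are those of \cite{HN}.

\subsection{The evolving domain}

Let $L>0$, $0<r_1<R_1<R_2<r_2<\frac12$ and $R_0\in[R_1,R_2]$. The reference domain $\Omega=(0,L)\times(-\frac12,\frac12)^2$ has the fluid part $\Omega_f=(0,L)\times D_f$ and the solid part $\Omega_s=(0,L)\times D_s$, where
\[
D_f=\{|\bar x|<R_0\},\qquad D_s=(-\tfrac12,\tfrac12)^2\setminus\ov{D_f}.
\]
The wall is $\Sigma=[0,L]\times\pa D_f$, the ends of the vessel form $\Gamma_f=\{0,L\}\times\ov{D_f}$, and $\Gamma_D$ is the face $x_3=\frac12$ of $\Omega$. A radius $R:[0,T]\times[0,L]\to[R_1,R_2]$ defines the deformation
\begin{equation}\label{eq:S}
S(t,x)=z\,e_1+\rho(R(t,z),r)\,e_r,
\end{equation}
with $\rho$ as in Assumption \ref{assu:data}. We put $\Omega_f(t)=S(t,\Omega_f)=\{x\in\Omega:r<R(t,z)\}$, and likewise for the other sets.

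\subsection{Stokes system and advection-diffusion equation}

The velocity and pressure of the blood satisfy
\[
\Div(2\mu\,e(\h v_f)-\h pI)=0,\qquad \Div\h v_f=0\qquad\text{in }\Omega_f(t).
\]
On $\Sigma(t)$, the blood moves with the tissue velocity $\h v_s=\pa_tS\circ S^{-1}$. On $\Gamma_f(t)$, the traction equals $-\h f_bn$, where $n$ is the outer normal of the fluid domain. The temperatures solve
\[
\pa_t\h\Tt_i+\Div(\h v_i\h\Tt_i-K_i\G\h\Tt_i)=0\qquad\text{in }\Omega_i(t),\quad i=f,s,
\]
with the transmission and Danckwerts conditions
\begin{align*}
-K_f\G\h\Tt_f\cdot n&=-K_s\G\h\Tt_s\cdot n=\alpha(\h\Tt_f-\h\Tt_s)&&\text{on }\Sigma(t),\\
K_f\G\h\Tt_f\cdot n&=(\h\Tt_f-\h f_{in})(\h v_f\cdot n)^-&&\text{on }\Gamma_f(t).
\end{align*}
As in \cite[Theorem 3.1]{HN}, we take $\h\Tt_s=0$ on $\Gamma_D$. The remaining boundary is insulated.

\subsection{ODE modeling chemical reactions}\label{subsec:ode}

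Let $\Tt_s=\h\Tt_s\circ S$. Given a weight $\omega$ on $D_s$, the temperature sensed in the cross-section at $z$ is
\begin{equation}\label{eq:m}
m(t,z)=\int_{D_s}\omega(\bar x)\,\Tt_s(t,z,\bar x)\,d\bar x,\qquad t\in[0,T].
\end{equation}
For $t<0$ we prescribe a past value $m(t,z)=m_p(z)$. We extend $m$ to an even function of $z\in\TT$. For a probability measure $\nu$ on $[0,\infty)\times\TT$, the signal in \eqref{eq:intro} is
\begin{equation}\label{eq:u}
u(t,z):=\mathcal T(\Tt_s)(t,z):=(\nu\star m)(t,z)=\int m(t-s,z-z')\,\nu(ds,dz').
\end{equation}
By Fubini's theorem, $u$ is well defined almost everywhere.

\subsection{Weak formulation in the reference domain}

We regard $\Tt=(\Tt_f,\Tt_s)$ and $K=(K_f,K_s)$ as functions on $\Omega$, take gradients separately in the two parts, and write $[\Tt]=\Tt_f-\Tt_s$ on $\Sigma$. Let
\[
V=H^1(\Omega_f)\times H^1_{\Gamma_D}(\Omega_s),\qquad W=L^2(0,T;V)\cap H^1(0,T;V')\subset C([0,T];L^2(\Omega)).
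\]
The transformed equations have the coefficients
\begin{gather*}
v_b=\pa_tS,\qquad F=DS,\qquad J=\det F,\qquad A=JF^{-1},\\
K^F=JF^{-1}KF^{-T},\qquad J_\Sigma=J|F^{-T}n|\ \text{ on }\Sigma.
\end{gather*}

\begin{defi}\label{defi:weak}
A \textbf{weak solution to the fully coupled system} is a tuple $(c,w,q,\Tt)$ with
\begin{gather*}
c\in W^{1,\infty}((0,T)\times(0,L)),\qquad \pa_tc\in L^2_TH^1(0,L),\\
w\in L^2_TH^1_\Sigma(\Omega_f)^3,\qquad q\in L^2_TL^2(\Omega_f),\qquad \Tt\in W,
\end{gather*}
such that, with $R=H(c)$, $v=w+v_b$ and \eqref{eq:S}--\eqref{eq:u}, the following equations hold for a.e.~$t$. The ODE:
\begin{equation}\label{eq:ode}
\pa_tc=-kc+G(z,u),\qquad c(0)=c^0.
\end{equation}
The Stokes system: for all $\phi\in H^1_\Sigma(\Omega_f)^3$,
\begin{equation}\label{eq:stokes}
\int_{\Omega_f}2\mu J\,e_F(v):e_F(\phi)-q\Div(A\phi)=-\int_{\Omega_f}A^T\G f_b\cdot\phi,\qquad \Div(Av)=0.
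\end{equation}
The advection-diffusion equation: $\Tt(0)=\Tt^0$ and, for all $\f\in V$,
\begin{equation}\label{eq:heat}
\begin{aligned}
&\langle\pa_t(J\Tt),\f\rangle+\int_\Omega K^F\G\Tt\cdot\G\f-\int_{\Omega_f}\Tt_fAw\cdot\G\f_f+\alpha\int_\Sigma J_\Sigma[\Tt][\f]\\
&\qquad=-\int_{\Gamma_f}J\big(\Tt_f(w\cdot n)^++f_{in}(w\cdot n)^-\big)\f_f.
\end{aligned}
\end{equation}
\end{defi}

Here $J$ and $1/J$ are Lipschitz in $(t,x)$, see Section \ref{subsec:S}. Hence $\Tt\in W$ is equivalent to $J\Tt\in W$, and the product rule applies to $\pa_t(J\Tt)$.

\begin{assu}\label{assu:data}
The data have the following properties.
\begin{itemize}
\item[(A1)] $\rho\in C^3([R_1,R_2]\times[0,\infty))$ satisfies $\rho(R,R_0)=R$, $\rho(R,r)=r$ for $r\notin(r_1,r_2)$, and $\rho_r\geq c_\rho>0$.
\item[(A2)] $G\in C^3([0,L]\times\R)$ and its derivatives up to order three are bounded.
\item[(A3)] $H\in C^3(\R)$ takes values in $[R_1,R_2]$.
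\item[(A4)] $c^0,m_p\in W^{1,\infty}(0,L)$ and $\Tt^0\in L^2(\Omega)$.
\item[(A5)] $f_b\in L^\infty_TH^1(\Omega_f)$ and $f_{in}\in L^2_TL^2(\Gamma_f)$.
\item[(A6)] $\omega\in W^{1,\infty}(D_s)$, and $\nu$ is a Borel probability measure on $[0,\infty)\times\TT$.
\item[(A7)] $k,\mu,\alpha,T>0$, and $K_f,K_s\in\R^{3\times3}$ are symmetric and positive definite.
\end{itemize}
In addition, at least one of the following two conditions holds.
\begin{itemize}
\item[(C1)] $\Tt^0$ and $f_{in}$ are essentially bounded.
\item[(C2)] $\nu=\nu_0\otimes\lambda(z)\,dz$, with a probability measure $\nu_0$ on $[0,\infty)$ and $\lambda\in W^{1,\infty}(\TT)$.
\end{itemize}
\end{assu}

\begin{exam}\label{exam:nu}
Let $\omega=1/|D_s|$. For $\nu=\Dirac_{(0,0)}$ we obtain the local and instantaneous law
\[
\pa_tc(t,z)=-k\,c(t,z)+G\Big(z,\frac1{|D_s|}\int_{D_s}\Tt_s(t,z,\bar x)\,d\bar x\Big).
\]
The model of \cite{HN} is the instance of (C2) in which $\lambda=1/(2L)$, $\nu_0$ has a continuous density with compact support, and $m_p$ is the mean of $\Tt^0_s$ over $\Omega_s$.
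\end{exam}

\section{Global-in-time existence and uniqueness}\label{sec:result}

We can now state our main result.

\begin{theo}[Global-in-time well-posedness]\label{theo:main}
Let Assumption \ref{assu:data} hold. Then the fully coupled system has exactly one weak solution, and
\begin{equation}\label{eq:main}
\N{c}_{W^{1,\infty}((0,T)\times(0,L))}+\N{\pa_tc}_{L^2_TH^1}+\N{w}_{L^2_TH^1}+\N{q}_{L^2_TL^2}+\N{\Tt}_W\leq C.
\end{equation}
The constant is independent of $\nu$ in case (C1), and of $\nu_0$ in case (C2). If $\nu_n\to\nu$ weakly, with a common $\lambda$ in case (C2), then the corresponding solutions satisfy
\begin{equation}\label{eq:conv}
\begin{aligned}
c_n&\to c&&\text{in }C([0,T];W^{1,p}(0,L))\text{ for all }p<\infty,\\
(v_n,q_n,\Tt_n)&\to(v,q,\Tt)&&\text{in }L^2\big(0,T;H^1(\Omega_f)^3\times L^2(\Omega_f)\times L^2(\Omega)\big).
\end{aligned}
\end{equation}
\end{theo}

Sections \ref{subsec:c} to \ref{subsec:heat} deal with the subproblems. The balance law for $m$ is derived in Section \ref{subsec:balance} and gives \eqref{eq:main} in Section \ref{subsec:apriori}. Existence follows in Section \ref{subsec:existence} by introducing a delay and letting it tend to zero. Uniqueness is shown in Section \ref{subsec:uniqueness}, where Remark \ref{rema:HN} also recovers the regularity stated in \cite{HN}.

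Throughout, $C$ depends only on the data other than $\nu$. In case (C1) these include the bounds for $\Tt^0$ and $f_{in}$, and in case (C2) they include $\lambda$. Constants that also depend on a bound $\Lambda$ for $|\pa_zR|$ are written $C_\Lambda$. Keeping the two kinds apart is essential for the global estimate.

\subsection{The ODE and the averaging operator}\label{subsec:c}

For measurable $u$, the solution of \eqref{eq:ode} is $c(t)=e^{-kt}c^0+\int_0^te^{-k(t-s)}G(\cdot,u(s))\,ds$. Since $G$ is bounded, there is a constant $C_0$, independent of $u$, with
\begin{equation}\label{eq:c0}
|c|+|\pa_tc|+|\pa_tR|\leq C_0.
\end{equation}
We call a radius $R$ with values in $[R_1,R_2]$ \emph{admissible} if it is Lipschitz in $(t,z)$, $|\pa_tR|\le C_0$, and $\pa_tR\in L^2_TH^1(0,L)$. The radius of a weak solution is admissible.

\begin{lemm}\label{lemm:nu}
Let $1\le p_1,p_2\le\infty$, and let $f\in L^{p_1}_TL^{p_2}(\TT)$ be extended to $t<0$ by $f_p\in L^{p_2}(\TT)$. Then
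\[
\N{\nu\star f}_{L^{p_1}_tL^{p_2}}\leq\N{f}_{L^{p_1}_tL^{p_2}}+t^{1/p_1}\N{f_p}_{L^{p_2}}\qquad\text{for }0<t\le T.
\]
If $p_1,p_2<\infty$ and $\nu_n\to\nu$ weakly, then $\nu_n\star f\to\nu\star f$ in $L^{p_1}_TL^{p_2}$.
\end{lemm}

\begin{proof}
The estimate is Minkowski's inequality. For finite exponents, the map $(s,z')\mapsto f(\cdot-s,\cdot-z')$ is continuous into $L^{p_1}_TL^{p_2}$ and independent of $s$ for $s\geq T$. It is thus a uniform limit of finite sums of fixed vectors multiplied by bounded continuous functions. This gives the convergence.
\end{proof}

\subsection{Deformation of the domain for Lipschitz radii}\label{subsec:S}

Let $R$ be admissible. Then $S(t,\cdot)$ is bi-Lipschitz and equals the identity for $r\notin(r_1,r_2)$. Since $\rho_R(R,R_0)=1$, cylindrical coordinates give
\begin{gather}
J=\frac{\rho\rho_r}{r},\qquad J_\Sigma=\frac R{R_0}\sqrt{1+(\pa_zR)^2},\qquad v_b=\rho_R\,\pa_tR\,e_r,\label{eq:coeff}\\
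\G_F\f:=F^{-T}\G\f=\Big(\pa_z\f-\frac{\rho_R}{\rho_r}\,\pa_zR\,\pa_r\f\Big)e_1+\mathcal B\G\f,\label{eq:gradF}
\end{gather}
where $\mathcal B=\rho_r^{-1}e_r\otimes e_r+(r/\rho)\,e_\perp\otimes e_\perp$ and $e_\perp=e_1\times e_r$. The quantities $J$ and $\mathcal B$ do not involve $\pa_zR$. In particular,
\[
C^{-1}\leq J\leq C,\qquad |\pa_tJ|\leq C,\qquad F^{-T}e_1=e_1 .
\]
The coefficients $F^{\pm1},A,J,\G J,K^F,J_\Sigma$ are locally Lipschitz functions of $(R,\pa_zR)$, uniformly in $x$. Also, $v_b=\pa_tR\,e_r$ on $\Sigma$ and $v_b\cdot n=0$ on $\Gamma_f$.

For $\phi\in H^1(\Omega_f)^3$, a change of variables gives $\Div(A\phi)=A:\G\phi=J(\Div\h\phi)\circ S$. From \eqref{eq:coeff} we find $\Div(Av_b)=r^{-1}\pa_r(\rho\rho_R)\pa_tR=\pa_tJ$. If $w\in H^1_\Sigma(\Omega_f)^3$ and $\Div(A(w+v_b))=0$, the divergence theorem in $\Omega_f(t)$ therefore yields
\begin{equation}\label{eq:gauss}
\int_{\Omega_f}Aw\cdot\G\psi=\int_{\Omega_f}\pa_tJ\,\psi+\int_{\Gamma_f}J(w\cdot n)\psi\qquad\text{for all }\psi\in W^{1,3/2}(\Omega_f).
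\end{equation}

\subsection{Existence and estimates for the Stokes system}

\begin{prop}\label{prop:stokes}
Let $R$ be admissible with $|\pa_zR|\leq\Lambda$. Then \eqref{eq:stokes} has a unique solution, and for a.e.~$t$,
\begin{align}
\N{v}_{H^1}+\N{w}_{H^1}+\N{q}_{L^2}&\leq C_\Lambda(1+\N{\pa_tR}_{H^1}),\label{eq:st1}\\
\N{v}_{L^2(\Gamma_f)}&\leq C(1+\N{R\,\pa_tR}_{H^1}).\label{eq:st2}
\end{align}
If $\wt R$ is a second such radius, then for every $\ee>0$,
\begin{equation}\label{eq:st3}
\begin{aligned}
\N{\delta v}_{H^1}+\N{\delta q}_{L^2}\leq{}&C_\Lambda\big\|(|\delta R|+|\pa_z\delta R|)(|\G\wt v|+|\wt q|+|\G f_b|)\big\|_{L^2}\\
&+\ee\N{\pa_t\delta R}_{H^1}+C_{\Lambda,\ee}\N{\pa_t\delta R}_{L^2}.
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Fix $t$. For $\phi\in H^1_\Sigma(\Omega_f)^3$, extend $\h\phi$ by zero to $\Omega$. The extension vanishes for $r>R_2$, so Korn's inequality in the fixed box gives
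\begin{equation}\label{eq:korn}
\N{\h\phi}_{H^1(\Omega)}\leq C\N{e(\h\phi)}_{L^2(\Omega)}=C\N{\sqrt J\,e_F(\phi)}_{L^2(\Omega_f)}.
\end{equation}
Hence the viscous form is coercive, with a constant depending on $\Lambda$.

For the inf-sup condition, let $f\in L^2(\Omega_f(t))$. Fix $\zeta\in C_c^\infty(\{|\bar x|<R_1\})$ with integral one, and put $\phi_0(x)=\zeta(\bar x)\big(\int_{\Omega_f(t)\cap\{z'<z\}}f\,dx'\big)e_1$. Then $f-\Div\phi_0$ has mean zero on almost every cross-section. Cut $\Omega_f(t)$ into slices of equal length $\ell\leq R_1/(1+\Lambda)$. Each slice is star-shaped with respect to the ball of radius $\ell/2$ around the midpoint of its axis. By Bogovski\u{\i}'s theorem \cite[Lemma III.3.1]{Ga}, an $L^2$-function with mean zero on such a domain is the divergence of an $H^1_0$-field, with a bound depending only on the diameter of the domain and the radius of the ball. Adding these fields to $\phi_0$, we obtain $\h\phi$ with $\h\phi=0$ on $\Sigma(t)$, $\Div\h\phi=f$ and $\N{\h\phi}_{H^1}\leq C_\Lambda\N{f}_{L^2}$.

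By Brezzi's theorem \cite[Section 4.2]{BBF}, coercivity and the inf-sup condition imply that the saddle point operator is an isomorphism from $H^1_\Sigma(\Omega_f)^3\times L^2(\Omega_f)$ onto its dual. Its inverse is bounded by $C_\Lambda$. As $\N{v_b}_{H^1}\le C_\Lambda\N{\pa_tR}_{H^1}$, we obtain unique solvability and \eqref{eq:st1}.

For \eqref{eq:st2}, let $a=R\,\pa_tR$, and fix a smooth $\chi(r)$ that vanishes near $0$ and equals $1$ for $r\geq R_1/2$. The field
\[
\h v_*=\frac{\chi(r)}r\,a(z)\,e_r-\frac{\chi'(r)}r\Big(\int_0^za\Big)e_1
\]
is solenoidal, equals $\pa_tR\,e_r$ on $\Sigma(t)$, and satisfies $\N{\h v_*}_{H^1(\Omega)}\leq C\N{a}_{H^1}$. Testing with $\h\phi=\h v-\h v_*$ gives
\[
2\mu\int_{\Omega_f(t)}|e(\h\phi)|^2=-2\mu\int_{\Omega_f(t)}e(\h v_*):e(\h\phi)-\int_{\Gamma_f(t)}\h f_b\,\h\phi\cdot n.
\]
Now \eqref{eq:st2} follows from \eqref{eq:korn} and the trace theorem in $\Omega$, since the surface Jacobian on $\Gamma_f$ is $J$.

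For \eqref{eq:st3}, let $l=\chi_h(r)\,\pa_t\delta R\,e_r$, where $\chi_h$ is smooth, $0\le\chi_h\le1$, $\chi_h(R_0)=1$ and $\chi_h=0$ for $r<R_0-h$. Then $\N{l}_{H^1}\leq C\sqrt h\,\N{\pa_t\delta R}_{H^1}+C_h\N{\pa_t\delta R}_{L^2}$ and $\delta v-l\in H^1_\Sigma(\Omega_f)^3$. The pair $(\delta v-l,\delta q)$ solves the saddle point problem for $R$, with a right-hand side bounded by $C_\Lambda\N{l}_{H^1}$ plus the first term on the right of \eqref{eq:st3}. It remains to choose $h$ small.

The last estimate also shows that the solution at a fixed time depends continuously on $(R,\pa_tR)\in H^1\times H^1$ as long as $|\pa_zR|\le\Lambda$. The dependence on $f_b$ is affine and bounded. Hence the solution is measurable in $t$.
\end{proof}

\subsection{Existence and estimates for the advection-diffusion equation}\label{subsec:heat}

In this section and the next, $R$ is admissible, $|\pa_zR|\le\Lambda$, and $w$ is given by Proposition \ref{prop:stokes}.

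\begin{prop}\label{prop:heat}
Problem \eqref{eq:heat} has at most one solution $\Tt\in W$. If $\pa_tR\in L^\infty_TH^1$, a solution exists, and $\N{\Tt}_W$ is bounded in terms of the data, $\Lambda$ and $\N{\pa_tR}_{L^\infty_TH^1}$. Every solution satisfies
\begin{equation}\label{eq:L1}
\N{\Tt(t)}_{L^1(\Omega)}\leq C+C\int_0^t\N{f_{in}}_{L^2(\Gamma_f)}\N{v}_{L^2(\Gamma_f)}\,ds.
\end{equation}
In case (C1), every solution also satisfies $\N{\Tt}_W\leq C_\Lambda(1+\N{w}_{L^2_TH^1})$ and
\begin{equation}\label{eq:max}
|\Tt|\leq C,\qquad \N{\G_F\Tt_s}_{L^2_tL^2(\Omega_s)}^2\leq C+C\N{\pa_zR}_{L^1_tL^1}.
\end{equation}
\end{prop}

\begin{proof}
We use the theorem of Lions \cite[Theorem 10.9]{Br}: if a family of bilinear forms on $V$ is measurable in $t$, uniformly bounded, and satisfies a uniform G\r{a}rding inequality, then the associated parabolic problem with data in $L^2_TV'\times L^2(\Omega)$ is well-posed in $W$. Take $U=J\Tt$ as the unknown. If $\pa_tR\in L^\infty_TH^1$, then $w\in L^\infty_TH^1$. The embeddings of $H^1(\Omega_f)$ into $L^6(\Omega_f)$ and $L^4(\pa\Omega_f)$ show that the form is bounded and that the inflow term lies in $L^2_TV'$. For $\f=U$, the surface terms of the form are nonnegative. The lower order volume terms are bounded by a multiple of $\N{U}_{L^3}\N{U}_V\le C\N{U}_{L^2}^{1/2}\N{U}_V^{3/2}$. This gives the G\r{a}rding inequality, and hence existence.

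Now let $\Tt\in W$ be any solution. Let $\Phi$ be convex with $\Phi(0)=\Phi'(0)=0$, and let $\Phi'$ be Lipschitz and piecewise $C^1$. Put $\Phi^*(y)=y\Phi'(y)-\Phi(y)$, so that $0\leq\Phi^*(y)\leq y\Phi'(y)$. By density of $C^1([0,T];V)$ in $W$,
\[
\langle\pa_t(J\Tt),\Phi'(\Tt)\rangle=\frac d{dt}\int_\Omega J\Phi(\Tt)+\int_\Omega\pa_tJ\,\Phi^*(\Tt).
\]
Test \eqref{eq:heat} with $\Phi'(\Tt)$, note that $\Tt_f\G\Phi'(\Tt_f)=\G\Phi^*(\Tt_f)$, and apply \eqref{eq:gauss}. The term on $\Sigma$ is nonnegative. Collected on the left, the integrand on $\Gamma_f$ is $J|w\cdot n|\Phi(\Tt_f)\geq0$ where $w\cdot n\geq0$. Elsewhere it is
\[
J|w\cdot n|\big(\Phi^*(\Tt_f)-f_{in}\Phi'(\Tt_f)\big)\geq-J|w\cdot n|\,\Phi(f_{in}),
\]
by convexity. Consequently,
\begin{equation}\label{eq:entropy}
\frac d{dt}\int_\Omega J\Phi(\Tt)+\int_\Omega\Phi''(\Tt)K^F\G\Tt\cdot\G\Tt\leq-\int_{\Omega_s}\pa_tJ\,\Phi^*(\Tt_s)+\int_{\Gamma_f}J|w\cdot n|\,\Phi(f_{in}).
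\end{equation}
Applied to a difference of solutions with $\Phi(y)=y^2/2$, this gives uniqueness. With $\Phi(y)=\sqrt{y^2+\ee^2}-\ee$ we have $\Phi^*\leq\ee$, and $\ee\to0$ gives \eqref{eq:L1}.

In case (C1), let $M_0$ bound $|\Tt^0|$ and $|f_{in}|$, and let $a=\N{\pa_tJ/J}_{L^\infty}\le C$. The function $\Tt_a=e^{-at}\Tt$ solves \eqref{eq:heat} with inflow temperature $e^{-at}f_{in}$ and the additional term $a\int J\Tt_a\f$ on the left. In \eqref{eq:entropy}, this term absorbs the one containing $\pa_tJ$. The choice $\Phi(y)=\frac12((|y|-M_0)^+)^2$ then yields $|\Tt(t)|\leq M_0e^{at}$. The second bound in \eqref{eq:max} follows by testing with $(0,\Tt_s)$, since $|J_\Sigma[\Tt]\Tt_s|\leq C(1+|\pa_zR|)$. Finally, \eqref{eq:entropy} with $\Phi(y)=y^2/2$ bounds $\Tt$ in $L^2_TV$, and \eqref{eq:heat} gives $\N{\pa_t(J\Tt)}_{V'}\leq C_\Lambda(\N{\Tt}_V+\N{w}_{H^1})$.
\end{proof}

\begin{lemm}\label{lemm:holder}
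In case (C1), there is $\gamma=\gamma(\Lambda)\in(0,1)$ such that every solution of \eqref{eq:heat} satisfies $\N{\Tt_s(t)}_{C^\gamma(\ov{\Omega_s})}\leq C_\Lambda/t$ for $0<t\le T$.
\end{lemm}

\begin{proof}
Extend $U=tJ\Tt_s$ by zero to $t<0$. For $\f\in H^1_{\Gamma_D}(\Omega_s)$,
\[
\langle\pa_tU,\f\rangle+\int_{\Omega_s}\frac{K^F}J\G U\cdot\G\f=\int_{\Omega_s}\Big(J\Tt_s\f+t\Tt_s\frac{K^F}J\G J\cdot\G\f\Big)+\int_\Sigma f\f,
\]
where $f=t\alpha J_\Sigma[\Tt]$ is bounded. Extend $f$ independently of $r$, and take a smooth $\chi(r)$ with $\chi(R_0)=1$ and $\chi=0$ for $r\geq r_2$. Then $\int_\Sigma f\f=-\int_{\Omega_s}f\Div(\chi\f e_r)$. So the right-hand side has the form $\int_{\Omega_s}f_0\f+\mathbf f\cdot\G\f$, with $|f_0|+|\mathbf f|\le C_\Lambda$.

Near each boundary point, $\Omega_s$ is an intersection of coordinate half-spaces, either in Cartesian coordinates or in the volume preserving coordinates $(z,r^2/2,\text{angle})$. Reflect $U$ oddly across $\Gamma_D$ and evenly across the other faces, and reflect the coefficients accordingly. We obtain a bounded weak solution of an equation of the same form in a full neighborhood. By the De Giorgi--Nash theorem \cite[Chapter III, Theorem 10.1]{LSU}, bounded weak solutions of uniformly parabolic equations in divergence form, with bounded measurable coefficients and bounded $f_0,\mathbf f$, are H\"older continuous away from the parabolic boundary. The exponent and the norm depend only on these bounds and on the distance to that boundary. A finite covering completes the proof.
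\end{proof}

\subsection{A balance law for the mean temperature}\label{subsec:balance}

The weight $\omega$ need not vanish on $\Gamma_D$, so we first control the heat flux through this face. Put $d=\frac12-x_3$, $d_0=\frac12-r_2$ and $\Omega^\ell=\Omega\cap\{d<\ell\}$. The deformation is the identity in $\Omega^{d_0}$.

\begin{lemm}\label{lemm:flux}
Let $U\in L^2_TH^1_{\Gamma_D}(\Omega_s)$ satisfy $\frac d{dt}\int U\f+\int K_s\G U\cdot\G\f=0$ for all $\f\in H^1_{\Gamma_D}(\Omega_s)$ that vanish outside $\Omega^{d_0}$. Let $0<s\leq T$, $\ell=\frac{d_0}2\sqrt{s/T}$ and $0<h<\ell/2$. Then
\[
\frac1h\int_{s/2}^s\int_{\Omega^h}|\G U|^2\leq Cs^{-3/2}\int_0^s\int_{\Omega^{2\ell}}U^2.
\]
\end{lemm}

\begin{proof}
Let $\eta(d)$ be a nonincreasing cutoff with $\eta=1$ for $d\leq\ell/2$, $\eta=0$ for $d\geq\ell$, and $|\eta'|\leq C/\ell$. Test first with $U$ times the square of a cutoff in $(t,d)$, and then with $\eta^2\pa_tU$ times a cutoff in $t$. Both steps are justified by mollifying in time, since the equation is autonomous. They give
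\[
\int_{s/4}^s\int_{\Omega^\ell}|\G U|^2\leq\frac Cs\int_0^s\int_{\Omega^{2\ell}}U^2,\qquad
\int_{s/2}^s\N{\eta\pa_tU}_{L^2}^2\leq\frac Cs\int_{s/4}^s\int_{\Omega^\ell}|\G U|^2.
\]
Now fix $t$. Extend $U$ by zero to $x_3>\frac12$, put $U_h=U(\cdot+he_3)$, and write $|\xi|_K^2=K_s\xi\cdot\xi$. Then
\[
\int\eta|\G(U_h-U)|_K^2=\int\eta\big(|\G U_h|_K^2-|\G U|_K^2\big)-2\int\eta K_s\G U\cdot\G(U_h-U).
\]
The first integral on the right equals $\int(\eta(d+h)-\eta(d))|\G U|_K^2\leq0$. For the second, use the test function $\eta(U_h-U)$ and the bound $\N{U_h-U}_{L^2(\Omega^\ell)}\leq h\N{\G U}_{L^2(\Omega^\ell)}$. Since $U_h=0$ in $\Omega^h$, we arrive at
\[
\frac1h\int_{\Omega^h}|\G U|^2\leq C\N{\G U}_{L^2(\Omega^\ell)}\Big(\N{\eta\pa_tU}_{L^2}+\frac1\ell\N{\G U}_{L^2(\Omega^\ell)}\Big).
\]
Integration over $(s/2,s)$ proves the claim.
\end{proof}

We define the weighted axial flux and a source term by
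\begin{align*}
Q&=\int_{D_s}\omega\,K_s\G_F\Tt_s\cdot e_1\,d\bar x,\\
g_0&=\alpha\int_{\pa D_f}\frac{\omega J_\Sigma}J[\Tt]-\int_{D_s}\Big(\frac{\omega\,\pa_tJ}J\Tt_s+JK_s\G_F\Tt_s\cdot\G_F\frac\omega J\Big)d\bar x.
\end{align*}
Let $\kappa=K_se_1\cdot e_1>0$. The fields $\beta_0=-\omega\mathcal BK_se_1$ and $\beta_1=\kappa\omega(\rho_R/\rho_r)e_r$ are tangent to the cross-sections. They depend on $(t,z)$ only through $R$, and they are Lipschitz functions of $R$ with values in $W^{1,\infty}(D_s)$. With $n_s$ the outer normal of $D_s$, we set
\begin{equation}\label{eq:bi}
b_i=\int_{D_s}\beta_i\cdot\G\Tt_s\,d\bar x=\int_{\pa D_s}\Tt_s\,\beta_i\cdot n_s-\int_{D_s}\Tt_s\Div_{\bar x}\beta_i\,d\bar x\quad(i=0,1),\qquad b=b_0+b_1\pa_zR.
\end{equation}

\begin{prop}\label{prop:balance}
Assume (C1), and let $\Tt$ solve \eqref{eq:heat}. There is a function $g_D$ with $\N{g_D}_{L^{4/3}_TL^2}\leq C$ such that, with $g=g_0+g_D$,
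\begin{equation}\label{eq:balance}
\kappa\,\pa_zm=Q+b,\qquad \frac d{dt}\int_0^Lm\psi+\int_0^LQ\psi'=\int_0^Lg\psi\quad\text{for all }\psi\in H^1(0,L).
\end{equation}
Writing $\mathcal E(t,z)=\N{\G_F\Tt_s(t,z,\cdot)}_{L^2(D_s)}$, we have
\begin{equation}\label{eq:pointwise}
|Q|\leq C\mathcal E,\qquad |b_0|+|b_1|\leq C,\qquad |g_0|\leq C(1+|\pa_zR|)(1+\mathcal E).
\end{equation}
For the solutions belonging to two admissible radii, $\N{\delta g_D}_{L^1_tL^2}\leq C\N{\delta\Tt_s}_{L^\infty_tL^2}$ for all $t\le T$.
\end{prop}

\begin{proof}
The first identity in \eqref{eq:balance} is a consequence of \eqref{eq:gradF}. The bounds \eqref{eq:pointwise} follow from \eqref{eq:coeff}, \eqref{eq:gradF}, \eqref{eq:bi} and $|\Tt|\leq C$.

For the second identity, test \eqref{eq:heat} with $\f=(0,\psi\,\omega\min\{1,d/h\}/J)$. The derivative of the cutoff contributes $\int_0^Lg^h\psi$ to the right-hand side, where
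\[
g^h=\frac1h\int_{D_s\cap\{d<h\}}\omega K_s\G\Tt_s\cdot e_3\,d\bar x,\qquad \N{g^h}^2_{L^2(0,L)}\leq\frac Ch\int_{\Omega^h}|\G\Tt_s|^2.
\]
All other terms converge as $h\to0$, in the sense of distributions in $t$. By Lemma \ref{lemm:flux}, $g^h$ therefore converges weakly in each space $L^2(s/2,s;L^2(0,L))$, and we call the limit $g_D$. Applying the lemma to $\Tt_s$ and to $\delta\Tt_s$ gives
\[
\N{g_D}_{L^2(s/2,s;L^2)}\leq C,\qquad \N{\delta g_D}_{L^2(s/2,s;L^2)}\leq Cs^{-1/4}\N{\delta\Tt_s}_{L^\infty_sL^2}.
\]
By H\"older's inequality,
\[
\N{g_D}_{L^{4/3}(s/2,s;L^2)}\leq Cs^{1/4},\qquad \N{\delta g_D}_{L^1(s/2,s;L^2)}\leq Cs^{1/4}\N{\delta\Tt_s}_{L^\infty_sL^2}.
\]
We conclude by summing over $s=2^{-i}t$, $i\geq0$.
\end{proof}

Next we transfer the balance law to the signal $u$. Extend $g$ evenly, and $Q$ and $b$ oddly, to $z\in\TT$. For $t<0$ put $Q=g=0$ and $b=\kappa\pa_zm_p$. On $(-\infty,T)\times\TT$ we then have
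\[
\kappa\pa_zm=Q+b,\qquad \pa_tm=\pa_zQ+g+\Dirac_0\otimes(m(0)-m_p).
\]
With $P=\nu\star Q$, differentiating \eqref{eq:ode} in $z$ gives the representation
\begin{equation}\label{eq:rep}
\pa_zc(t)=\pa_zc^0+\frac1\kappa\Psi(t)+\int_0^t\Big(-k\,\pa_zc+G_z(z,u)+\frac1\kappa G_y(z,u)\,(\nu\star b)\Big)ds,
\end{equation}
where
\[
\Psi(t,z)=\int_0^tG_y(z,u)\,P\,ds.
\]

To use the chain rule, let $\zeta_\ee$ be a smooth probability density supported in $(0,\ee)\times(-\ee,\ee)$. Denote by $u^\ee,P^\ee,b^\ee,g^\ee,j^\ee$ the convolutions of $m$, $Q$, $b$, $g$, $\Dirac_0\otimes(m(0)-m_p)$ with $\zeta_\ee\star\nu$. These functions are smooth, and their values at time $t$ involve only earlier times. They satisfy
\begin{equation}\label{eq:smooth}
\pa_tu^\ee=\pa_zP^\ee+g^\ee+j^\ee,\qquad \kappa\pa_zu^\ee=P^\ee+b^\ee,\qquad |u^\ee|+\N{j^\ee}_{L^1_TL^\infty}\leq C.
\end{equation}
Lemma \ref{lemm:nu} applies to $\zeta_\ee\star\nu$ as well. Hence $\Psi^\ee(t):=\int_0^tG_y(z,u^\ee)P^\ee ds$ tends to $\Psi(t)$ in $L^1(0,L)$ for every $t$. Replacing $\pa_zP^\ee$ by means of \eqref{eq:smooth}, we obtain the key identity
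\begin{equation}\label{eq:key}
\pa_z\Psi^\ee(t)=G(z,u^\ee(t))-G(z,u^\ee(0))+\int_0^t\Big((G_{yz}+G_{yy}\,\pa_zu^\ee)P^\ee-G_y\,(g^\ee+j^\ee)\Big)ds,
\end{equation}
in which the derivatives of $G$ are evaluated at $(z,u^\ee)$.

\subsection{Global estimates for the fully coupled system}\label{subsec:apriori}

\begin{prop}\label{prop:apriori}
Every weak solution satisfies \eqref{eq:main}. Moreover, in case (C1),
\begin{equation}\label{eq:BV}
\sup_{t\le T}\N{\Psi(t)}_{BV(0,L)}+\N{\pa_t\Psi}_{L^2_TL^2}\leq C,
\end{equation}
and in case (C2), $\N{\pa_tc}_{L^\infty_TW^{1,\infty}}\leq C$.
\end{prop}

\begin{proof}
Assume (C1). We first bound the slope in $L^2$. From \eqref{eq:rep}, Lemma \ref{lemm:nu}, \eqref{eq:pointwise} and \eqref{eq:max},
\[
\N{\pa_zc(t)}_{L^2}^2\leq C+C\N{\mathcal E}^2_{L^2_tL^2}+C\N{\pa_zc}^2_{L^2_tL^2}\leq C+C\int_0^t\N{\pa_zc}_{L^2}^2\,ds.
\]
Gronwall's inequality gives $\N{\pa_zc}_{L^\infty_TL^2}\leq C$. By \eqref{eq:max} and Proposition \ref{prop:balance}, it follows that
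\[
\N{Q}_{L^2_TL^2}+\N{\pa_zm}_{L^2_TL^2}+\N{g}_{L^1_TL^1}\leq C.
\]
The same bounds hold for $P^\ee$, $\pa_zu^\ee$ and $g^\ee$. Therefore the right-hand side of \eqref{eq:key} is bounded in $L^1(0,L)$, uniformly in $t$ and $\ee$, and so is $\Psi^\ee(t)$. Together with $|\pa_t\Psi|\le C|P|$, this proves \eqref{eq:BV}.

In particular $|\Psi|\leq C$. Returning to \eqref{eq:rep} and using $|b|\leq C(1+|\pa_zc|)$, we find
\[
\N{\pa_zc(t)}_{L^\infty}\leq C+C\int_0^t\N{\pa_zc}_{L^\infty}\,ds.
\]
Hence $|\pa_zc|\leq C$, and we may take $\Lambda\leq C$. Since $u$ is bounded in $L^2_TH^1$, so are $\pa_tc$ and $\pa_tR$. The remaining bounds follow from \eqref{eq:c0} and Propositions \ref{prop:stokes} and \ref{prop:heat}.

Now assume (C2), and let $I(t)=1+\sup_{s\leq t}\N{\Tt(s)}_{L^1(\Omega)}$. Letting the derivative fall on $\lambda$, we get $|\pa_zu(t)|\leq CI(t)$. Then \eqref{eq:ode} and \eqref{eq:c0} give
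\[
\N{\pa_zc(t)}_{L^\infty}+\N{\pa_t\pa_zc(t)}_{L^\infty}+\N{R\,\pa_tR(t)}_{H^1}\leq CI(t).
\]
By \eqref{eq:st2} and \eqref{eq:L1}, $I(t)\leq C+C\int_0^t\N{f_{in}}_{L^2(\Gamma_f)}I\,ds$. Thus $I\leq C$, and Propositions \ref{prop:stokes} and \ref{prop:heat} again give the remaining bounds.
\end{proof}

\subsection{Existence of solutions for the fully coupled system}\label{subsec:existence}

\begin{lemm}\label{lemm:compact}
Let $\nu_n\to\nu$ as in Theorem \ref{theo:main}, and let $(c_n,w_n,q_n,\Tt_n)$ be weak solutions for $\nu_n$. Then a subsequence converges in the sense of \eqref{eq:conv} to a weak solution for $\nu$.
\end{lemm}

\begin{proof}
We pass to subsequences without relabeling. By Proposition \ref{prop:apriori}, $c_n\to c$ uniformly and $\Tt_n\rightharpoonup\Tt$ in $W$, and the limits lie in the spaces of Definition \ref{defi:weak}. By the Aubin--Lions lemma, $\Tt_n\to\Tt$ in $L^2_TL^2(\Omega)$. The traces on $\pa\Omega_f$ and $\pa\Omega_s$ converge in $L^2$ as well, because $\N{f}^2_{L^2(\pa\Omega_i)}\leq C\N{f}_{L^2(\Omega_i)}\N{f}_{H^1(\Omega_i)}$. Lemma \ref{lemm:nu} gives $u_n\to u=\nu\star m$ in $L^2_TL^2$. Thus \eqref{eq:ode} holds in the limit, and $\pa_tR_n\to\pa_tR$ in $L^2_TL^2$.

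The coefficients are nonlinear in the slope, so we need to show that
\begin{equation}\label{eq:slope}
\pa_zc_n\to\pa_zc\qquad\text{in }\mathcal X:=C([0,T];L^1(0,L)).
\end{equation}
In case (C2), $\pa_zu_n\to\pa_zu$ in $L^2_TL^2$ because the derivative falls on $\lambda$, and \eqref{eq:slope} follows from \eqref{eq:ode}. In case (C1), write \eqref{eq:rep} as $\pa_zc_n=f_n+\mathcal L_n\pa_zc_n$ with
\[
(\mathcal L_n\xi)(t)=\int_0^t\Big(-k\xi+\frac1\kappa G_y(z,u_n)\;\nu_n\star\big(b_{1,n}H'(c_n)\xi\big)\Big)ds.
\]
Here the convolved function is extended oddly in $z$ and by zero to $t<0$. The term $f_n$ collects $\pa_zc^0$, $\Psi_n/\kappa$, and the contributions of $G_z$, $b_{0,n}$ and $m_p$.

By \eqref{eq:BV} and the Arzel\`a--Ascoli theorem, $\Psi_n$ converges in $\mathcal X$. By \eqref{eq:bi}, the uniformly bounded functions $b_{0,n}$ and $b_{1,n}$ converge in $L^2_TL^2$. Lemma \ref{lemm:nu} and dominated convergence now show that $f_n\to f$ and $\mathcal L_n\xi\to\mathcal L\xi$ in $\mathcal X$ for each $\xi\in\mathcal X$, with some $f$ and a linear operator $\mathcal L$. Moreover,
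\[
\N{(\mathcal L_n\xi)(t)}_{L^1}\leq C\int_0^t\N{\xi}_{L^1}\,ds,
\]
and the same holds for $\mathcal L$. Picard iteration provides $\xi\in\mathcal X$ with $\xi=f+\mathcal L\xi$, and Gronwall's inequality gives
\[
\N{\pa_zc_n-\xi}_{\mathcal X}\leq C\N{f_n-f+(\mathcal L_n-\mathcal L)\xi}_{\mathcal X}\to0.
\]
Hence $\xi=\pa_zc$, which proves \eqref{eq:slope}. With the uniform Lipschitz bound, this is the first line of \eqref{eq:conv}.

We may now assume that $\pa_zR_n\to\pa_zR$ boundedly and almost everywhere. Let $(w,q)$ solve \eqref{eq:stokes} for $R$. Apply \eqref{eq:st3} to the pair $(R_n,R)$, let $n\to\infty$ using dominated convergence, and then let $\ee\to0$. This shows $v_n\to v$ in $L^2_TH^1$ and $q_n\to q$ in $L^2_TL^2$. It follows that $w_n\to w$ in $L^2_TL^2(\Omega_f)$, and that the normal traces converge in $L^2_TL^2(\Gamma_f)$. Finally, $J_n\Tt_n\rightharpoonup J\Tt$ in $W$.

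These convergences allow us to pass to the limit in \eqref{eq:heat}, integrated against a smooth function of time, whenever $\f_f$ and $\f_s$ are Lipschitz. Such test functions are dense in $V$, and for a.e.~$t$ all terms of \eqref{eq:heat} are continuous in $\f\in V$. The initial value is preserved under weak convergence in $W$.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{theo:main}]
In case (C2), let $\nu_n=\nu\star\Dirac_{(1/n,0)}$. In case (C1), let $\nu_n=\nu\star(\Dirac_{1/n}\otimes\lambda_n\,dz)$, where $(\lambda_n)$ is a smooth nonnegative approximate identity on $\TT$. For $\nu_n$, the signal on $(0,1/n)$ is determined by $m_p$, and the signal on $(0,t+1/n)$ is determined by $m_p$ and $\Tt|_{[0,t]}$. It is bounded in time with values in $W^{1,\infty}(0,L)$. The ODE therefore gives an admissible radius up to time $t+1/n$, with $\pa_tR$ bounded in $H^1$. Propositions \ref{prop:stokes} and \ref{prop:heat} then extend $(w,q,\Tt)$ uniquely to that time. After finitely many steps we have a weak solution for $\nu_n$ on $[0,T]$. Since $\nu_n\to\nu$ weakly, Lemma \ref{lemm:compact} yields a weak solution for $\nu$.
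\end{proof}

\subsection{Uniqueness of solutions for the fully coupled system}\label{subsec:uniqueness}

In view of \eqref{eq:bi}, we need to estimate the quantity
\[
\mathcal N(\f)=\esssup_{z\in(0,L)}\big(\N{\f(z,\cdot)}_{L^1(D_s)}+\N{\f(z,\cdot)}_{L^1(\pa D_s)}\big).
\]

\begin{lemm}\label{lemm:log}
Let $0<\gamma<1$. For all $\f\in H^1(\Omega_s)\cap C^\gamma(\ov{\Omega_s})$ and all integers $N\geq2$,
\[
\mathcal N(\f)\leq C\sqrt{\log N}\,\N{\f}_{H^1}+C_\gamma\min\big\{\N{\f}_{L^\infty},N^{-\gamma}\N{\f}_{C^\gamma}\big\}.
\]
\end{lemm}

\begin{proof}
Expand $\f=\sum_{i\geq0}\f_i(\bar x)\cos(i\pi z/L)$ and put $a_i=\N{\f_i}_{L^2(D_s)}+\N{\f_i}_{L^2(\pa D_s)}$. The trace inequality $a_i^2\leq C\N{\f_i}_{L^2}\N{\f_i}_{H^1}$ and Parseval's identity give $\sum_i(1+i)a_i^2\leq C\N{\f}_{H^1}^2$. By the Cauchy--Schwarz inequality, the $N$-th Fej\'er mean $\f^N$ in $z$ satisfies
\[
\mathcal N(\f^N)\leq C\sum_{i\leq N}a_i\leq C\sqrt{\log N}\,\N{\f}_{H^1}.
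\]
The Fej\'er kernel is a probability density bounded by $C\min\{N,N^{-1}z^{-2}\}$. Hence $|\f-\f^N|$ is at most $2\N{\f}_{L^\infty}$, and at most $C_\gamma N^{-\gamma}\N{\f}_{C^\gamma}$.
\end{proof}

Let $(c,w,q,\Tt)$ and $(\wt c,\wt w,\wt q,\wt\Tt)$ be weak solutions with the same data. Both satisfy Proposition \ref{prop:apriori}, so we no longer distinguish $C_\Lambda$ from $C$. The function
\[
M=1+\N{f_{in}}_{L^2(\Gamma_f)}+\N{\wt\Tt}_V+\N{\pa_t\wt\Tt}_{V'}+\N{\pa_tc}_{H^1}+\N{\pa_t\wt c}_{H^1}
\]
belongs to $L^2(0,T)$. We measure the difference of the solutions by the nondecreasing functions
\begin{gather*}
E(t)=\N{\delta\Tt}_{L^\infty_tL^2}+\N{\delta\Tt}_{L^2_tV},\qquad \xi(t)=\N{\delta c}_{L^\infty_tW^{1,\infty}},\\
X(t)=\N{M\xi}_{L^2(0,t)},\qquad Z(t)=E(t)+X(t).
\end{gather*}
The differences of $F^{\pm1},A,J,\G J,K^F,J_\Sigma$ are bounded by $C\xi$. From $\pa_tR=H'(c)(-kc+G(z,u))$ and $\N{\delta u(t)}_{L^2}\leq CE(t)$ we obtain
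\begin{equation}\label{eq:dRt}
\N{\pa_t\delta R}_{L^2}\leq C(\xi+E),\qquad \N{\pa_t\delta R}_{H^1}\leq C\big(M\xi+\N{\delta G}_{H^1}\big),
\end{equation}
where $\delta G=G(\cdot,u)-G(\cdot,\wt u)$.

\begin{lemm}\label{lemm:lip}
In case (C1), $\N{\delta G}_{L^2_tH^1}+\N{\delta\Psi(t)}_{L^\infty}\leq CZ(t)$ for all $t\in(0,T]$.
\end{lemm}

\begin{proof}
Fix $t$ and write $Z=Z(t)$. The definitions of $m$, $Q$ and $g_0$, the first bound in \eqref{eq:dRt}, and Proposition \ref{prop:balance} give
\[
\N{\delta m}_{L^\infty_tL^2}+\N{\delta m}_{L^2_tH^1}+\N{\delta Q}_{L^2_tL^2}+\N{\delta g}_{L^1_tL^2}\leq CZ.
\]
We work with the smooth functions in \eqref{eq:smooth} and drop the index $\ee$. Put $\phi=\delta u$. The two solutions have the same past and the same initial value, so $\phi(0)=0$ and $\delta j=0$. By Lemma \ref{lemm:nu} and Propositions \ref{prop:balance} and \ref{prop:apriori},
\begin{gather*}
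\N{\phi}_{L^\infty_tL^2}+\N{\phi}_{L^2_tH^1}+\N{\delta P}_{L^2_tL^2}+\N{\delta g}_{L^1_tL^2}\leq CZ,\\
|u|+|b|+\N{\pa_zu}_{L^2_tL^2}+\N{P}_{L^2_tL^2}+\N{g}_{L^{4/3}_tL^2}+\N{j}_{L^1_tL^\infty}\leq C.
\end{gather*}
The second line holds for both solutions.

We claim that $Y:=\N{\phi\,\pa_zu}_{L^2_tL^2}\leq CZ$. By \eqref{eq:smooth},
\[
\frac12\frac d{dt}\int_\TT u^2\phi^2=\int_\TT\Big(-\pa_z(u\phi^2)\,(\kappa\pa_zu-b)-\pa_z(u^2\phi)\,\delta P+u\phi^2(g+j)+u^2\phi\,\delta g\Big).
\]
The first product contains $-\kappa\phi^2(\pa_zu)^2$. We move this term to the left and integrate in time, which yields
\[
\kappa Y^2\leq CYZ+CZ^2+C\N{\phi}_{L^8_tL^4}^2\N{g}_{L^{4/3}_tL^2}+C\N{\phi}^2_{L^\infty_tL^2}\N{j}_{L^1_tL^\infty}.
\]
In one dimension $\N{\phi}_{L^4}\leq C\N{\phi}_{L^2}^{3/4}\N{\phi}_{H^1}^{1/4}$, so that $\N{\phi}_{L^8_tL^4}\leq CZ$. The claim follows.

Since $|\pa_z\delta G|\leq C(|\phi|+|\pa_z\phi|+|\phi\,\pa_zu|)$, we get $\N{\delta G}_{L^2_tH^1}\leq CZ$. Subtracting the identities \eqref{eq:key} and using (A2), we find
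\begin{align*}
|\pa_z\delta\Psi(t)|\leq C|\phi(t)|+C\int_0^t\Big(&\big(|\phi|+|\pa_z\phi|+|\phi\,\pa_zu|\big)|P|+(1+|\pa_z\wt u|)|\delta P|\\
&+|\phi|(|g|+|j|)+|\delta g|\Big)ds.
\end{align*}
The right-hand side is bounded by $CZ$ in $L^1(0,L)$. The same holds for $|\delta\Psi(t)|\le C\int_0^t(|\phi||P|+|\delta P|)\,ds$. Hence $\N{\delta\Psi(t)}_{L^\infty}\leq CZ$. Both estimates are uniform in $\ee$ and persist as $\ee\to0$.
\end{proof}

\begin{proof}[Proof of uniqueness and of \eqref{eq:conv} in Theorem \ref{theo:main}]
The difference $\delta\Tt$ solves \eqref{eq:heat} with the coefficients of the first solution, zero initial and inflow data, and the additional right-hand side
\begin{align*}
\langle\mathcal R,\f\rangle={}&-\langle\pa_t(\delta J\,\wt\Tt),\f\rangle-\int_\Omega\delta K^F\G\wt\Tt\cdot\G\f-\alpha\int_\Sigma\delta J_\Sigma[\wt\Tt][\f]+\int_{\Omega_f}\wt\Tt_f\,\delta(Aw)\cdot\G\f_f\\
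&-\int_{\Gamma_f}\Big(\wt\Tt_f\,\delta\big(J(w\cdot n)^+\big)+f_{in}\,\delta\big(J(w\cdot n)^-\big)\Big)\f_f.
\end{align*}
The computation leading to \eqref{eq:entropy}, with $\Phi(y)=y^2/2$, and Gronwall's inequality give
\begin{equation}\label{eq:energy}
E(t)\leq C\N{\mathcal R}_{L^2_tV'}.
\end{equation}

In case (C2) we have $\N{\delta u(t)}_{W^{1,\infty}}\leq CE(t)$, and $\N{\pa_tc}_{W^{1,\infty}}$, $\N{w}_{H^1}$, $\N{q}_{L^2}$ are bounded in time for both solutions. Thus \eqref{eq:ode} and \eqref{eq:st3} yield $\xi+\N{\pa_t\delta R}_{H^1}+\N{\delta w}_{H^1}\leq CE$. By the Sobolev embedding into $L^6$ and the trace embedding into $L^4$, it follows that $\N{\mathcal R}_{V'}\leq CME$. Now \eqref{eq:energy} and Gronwall's inequality give $E=0$.

In case (C1), $\wt\Tt$ and $f_{in}$ are bounded. We write $w=v-v_b$ in $\Omega_f$ and use $w\cdot n=v\cdot n$ on $\Gamma_f$. With \eqref{eq:st1}, \eqref{eq:st3} and \eqref{eq:dRt} we obtain, for every $\ee>0$,
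\[
\N{\mathcal R}_{V'}\leq C\big(M\xi+\N{\pa_t\delta R}_{L^2}+\N{\delta v}_{H^1}\big)\leq C_\ee(M\xi+E)+\ee\N{\delta G}_{H^1}.
\]
Insert this in \eqref{eq:energy}, apply Lemma \ref{lemm:lip}, and choose $\ee$ small enough to absorb the resulting multiple of $E(t)$. Then $E(t)^2\leq CX(t)^2+C\int_0^tE^2\,ds$, and therefore
\begin{equation}\label{eq:ZX}
Z(t)\leq CX(t).
\end{equation}

It remains to estimate $\xi$. We have $\N{\delta u}_{L^1_tL^\infty}\leq CZ(t)$, which also bounds $\N{\delta c(t)}_{L^\infty}$. By \eqref{eq:bi}, $\N{\delta b}_{L^\infty}\leq C\xi+C\mathcal N(\delta\Tt_s)$. Subtracting the representations \eqref{eq:rep} and using Lemma \ref{lemm:lip}, we get
\[
\xi(t)\leq CZ(t)+C\int_0^t\xi\,ds+C\int_0^t\mathcal N(\delta\Tt_s)\,ds.
\]
By Lemmas \ref{lemm:holder} and \ref{lemm:log} and the inequality $\min\{1,N^{-\gamma}/s\}\leq N^{-\gamma/2}s^{-1/2}$, the last integral is at most $C\sqrt{\log N}\,E(t)+CN^{-\gamma/2}$. Gronwall's inequality and \eqref{eq:ZX} now lead to
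\[
\frac d{dt}X^2=M^2\xi^2\leq C_1M^2\big(X^2\log N+N^{-\gamma}\big)\qquad\text{for all }N\geq2,
\]
with $C_1$ independent of $N$. If $X(t_0)=0$ and $C_1\int_{t_0}^{t_1}M^2\leq\gamma/2$, this implies $X(t_1)^2\leq N^{-\gamma/2}$ for all $N$, so $X(t_1)=0$. Finitely many such intervals cover $[0,T]$. Hence $X=0$, and $E=0$ by \eqref{eq:ZX}.

In both cases $\Tt=\wt\Tt$. Then $c=\wt c$ by \eqref{eq:ode}, and $(w,q)=(\wt w,\wt q)$ by Proposition \ref{prop:stokes}. Finally, uniqueness and Lemma \ref{lemm:compact} show that \eqref{eq:conv} holds for the whole sequence.
\end{proof}

\begin{rema}\label{rema:HN}
Assume (C2) with constant $\lambda$, and let $c^0\in C^2([0,L])$, $f_b\in C([0,T];H^1(\Omega_f))$ and $\int_0^Lm_p=\int_0^Lm(0)$. Then $u$ is a continuous function of $t$ alone. So $c$, $\pa_tc$ and their first two $z$-derivatives are continuous, and Proposition \ref{prop:stokes} gives $(w,q)\in C([0,T];H^1_\Sigma(\Omega_f)^3\times L^2(\Omega_f))$. In view of Example \ref{exam:nu}, this recovers the full statement of \cite[Theorem 3.1]{HN} and extends it to every $\nu_0$, including $\nu_0=\Dirac_0$.
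\end{rema}

\subsection{Nonexistence for a law based on the wall temperature}

The weight $\omega$ may be concentrated arbitrarily close to the wall. It is natural to ask whether Theorem \ref{theo:main} also holds in the limit, that is, with \eqref{eq:m} replaced by
\begin{equation}\label{eq:wall}
m(t,z)=\frac1{2\pi R_0}\int_{\pa D_f}\Tt_s(t,z,\cdot).
\end{equation}
The answer is negative.

\begin{prop}\label{prop:wall}
Let $0<\tau\leq T/2$ and $\nu=\Dirac_{(\tau,0)}$. There are data satisfying (A1)--(A7) and (C1) for which the system with \eqref{eq:wall} has no weak solution in the sense of Definition \ref{defi:weak}.
\end{prop}

\begin{proof}
Let $z_*=L/2$, $R_*=(R_1+R_2)/2$ and $0<a<(R_2-R_1)/L$. We choose
\[
K_f=K_s=I,\quad f_b=f_{in}=0,\quad \Tt^0=\operatorname{sgn}(z-z_*),\quad c^0=-|z-z_*|,\quad m_p=kc^0,
\]
and functions $G,H$ with $G(z,y)=y$ for $|y|\leq1+kL$ and $H(y)=R_*+ay$ for $-L/2\le y\le0$.

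Suppose that a weak solution exists. On $[0,\tau]$ we have $c=c^0$. So the wall $r=R_*-a|z-z_*|$ is at rest, $v=0$, and $|\Tt|\leq1$ by the proof of Proposition \ref{prop:heat}. By uniqueness for \eqref{eq:heat}, $\Tt$ is odd about $z_*$ on this time interval. Testing with $\Tt^-\mathbf 1_{\{z>z_*\}}$ shows that $\Tt\geq0$ for $z>z_*$. On $(\tau,2\tau)$, the ODE reads $(\pa_tc+kc)(\tau+s)=m(s)$. Hence
\begin{equation}\label{eq:mbar}
\ov m:=\int_0^\tau(\tau-s)\,m(s)\,ds=-\tau c^0+\int_0^\tau\big(1+k(\tau-s)\big)c(\tau+s)\,ds
\end{equation}
is Lipschitz and vanishes at $z_*$. We show that this is impossible.

Let $U=\int_0^\tau(\tau-s)\h\Tt_s(s)\,ds$ in $\Omega_s(0)$, and let $n_s$ be the outer normal of this domain. For $z>z_*$ we have $U\geq0$ and, in the weak sense,
\[
-\Delta U=\int_0^\tau(1-\h\Tt_s)\,ds,\qquad \pa_{n_s}U+\alpha U\geq0\ \text{ on the wall}.
\]
By Lemma \ref{lemm:holder} and oddness, $|\h\Tt_s(s,x)|\leq\min\{1,C|z-z_*|^\gamma/s\}$. Thus $-\Delta U\geq\tau/2$ for $z>z_*$ close to $z_*$.

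Write $z-z_*=\varrho\sin\psi$ and $r-R_*=\varrho\cos\psi$. For small $\varrho_0$, the part of $\Omega_s(0)$ with $z>z_*$ and $\varrho<\varrho_0$ is
\[
\mathcal S=\{0<\varrho<\varrho_0,\ 0<\psi<\Theta\},\qquad \Theta=\frac\pi2+\arctan a.
\]
Choose $\beta\in(\frac\pi{2\Theta},1)$, so that $\sin\beta\Theta>0>\cos\beta\Theta$. Let $\chi\geq0$ be smooth, with $\chi=1$ near $0$ and $\chi(\varrho_0)=0$, and put
\[
\underline U=\chi(\varrho)\,r^{-1/2}\varrho^\beta\sin\beta\psi\in H^1(\mathcal S).
\]
For $f=f(z,r)$ we have $\Delta(r^{-1/2}f)=r^{-1/2}(\pa_z^2f+\pa_r^2f+f/(4r^2))$, so $\Delta\underline U$ is bounded. If $\varrho_0$ is small, then on the wall $\psi=\Theta$,
\[
\pa_{n_s}\underline U+\alpha\underline U=\chi\,r^{-1/2}\big(\beta\cos(\beta\Theta)\varrho^{\beta-1}+O(\varrho^\beta)\big)\leq0.
\]
Take $\ee>0$ with $\ee|\Delta\underline U|\leq\tau/2$. The function $(\ee\underline U-U)^+$ vanishes for $\psi=0$ and for $\varrho=\varrho_0$. Using it as a test function in $\mathcal S$, we find $U\geq\ee\underline U$. On the wall this gives $\ov m(z)\geq\ee'(z-z_*)^\beta$ for some $\ee'>0$ and all $z>z_*$ close to $z_*$. Since $\beta<1$, this contradicts \eqref{eq:mbar}.
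\end{proof}

\section*{Conclusion and Outlook}

For bounded temperature data, the thermoregulation model of \cite{HN} is globally well-posed without any averaging in time or along the vessel. The wall remains Lipschitz on every finite time interval, and the averaged models converge to the local one. The averaging in time is also unnecessary for square integrable data.

Two questions are not settled here. The first is whether the local law is globally well-posed for temperature data that are merely square integrable; our proof uses the maximum principle to bound the coefficient $b_1$ of the slope in \eqref{eq:bi}. The second concerns the wall temperature. The example in Proposition \ref{prop:wall} uses a delay and a corner in the initial wall. It does not decide whether a smooth wall stays Lipschitz for all times under the law \eqref{eq:wall} with $\nu=\Dirac_{(0,0)}$.

\begin{thebibliography}{99}
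\bibitem{BBF} D.~Boffi, F.~Brezzi, M.~Fortin, \emph{Mixed Finite Element Methods and Applications}, Springer, 2013.
\bibitem{Br} H.~Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, 2011.
\bibitem{BG} H.~Brezis, T.~Gallou\"et, Nonlinear Schr\"odinger evolution equations, \emph{Nonlinear Anal.} 4 (1980), 677--681.
\bibitem{EH} M.~Eden, R.~M.~H\"ofer, Reactive flow around spherically evolving particles in critical and supercritical dilute regimes, arXiv:2608.28489, 2026.
\bibitem{GP} M.~Gahn, I.~S.~Pop, Homogenization of a mineral dissolution and precipitation model involving free boundaries at the micro scale, \emph{J. Differential Equations} 343 (2023), 90--151.
\bibitem{Ga} G.~P.~Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, 2011.
\bibitem{HN} K.~Hacker, M.~Neuss-Radu, Derivation and analysis of a Stokes-transport system in evolving vessels modeling thermoregulation in human skin, arXiv:2602.08788, 2026.
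\bibitem{KS} A.~V.~Kazhikhov, V.~V.~Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, \emph{J. Appl. Math. Mech.} 41 (1977), 273--282.
\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, N.~N.~Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem{LR} D.~Lengeler, M.~R\r{u}\v{z}i\v{c}ka, Weak solutions for an incompressible Newtonian fluid interacting with a Koiter type shell, \emph{Arch. Ration. Mech. Anal.} 211 (2014), 205--255.
\bibitem{Sa} G.~Savar\'e, Regularity results for elliptic equations in Lipschitz domains, \emph{J. Funct. Anal.} 152 (1998), 176--201.
\bibitem{Yu} V.~I.~Yudovich, Non-stationary flow of an ideal incompressible liquid, \emph{USSR Comput. Math. Math. Phys.} 3 (1963), 1407--1456.
\end{thebibliography}

\end{document}
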